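\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[Borel summation of the Riemann--Siegel expansion]{Borel summation and a natural boundary\\ for the Riemann--Siegel expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In (Berry, Proc. R. Soc. Lond. A \textbf{450} (1995) 439--462), M. V. Berry found by formal arguments that the Riemann--Siegel series for $\zeta(\frac12+it)$ diverges factorially, as Stirling's series does. Stirling's series is resurgent, and its exponential improvements rest on this property. We prove that the Riemann--Siegel series is not resurgent. For every value of its parameter, its Borel transform has a whole line as a natural boundary, near which it behaves like a partial theta series. This line meets every ray along which the Laplace kernel decays for $t>0$. We also prove that the expansion of Riemann's auxiliary function is obstructed by only half of the line, that it is Borel summable, and that its sum gives $\zeta(\frac12+it)$ exactly. From this we obtain a convergent Riemann--Siegel formula, with the classical main sum and an explicit error bound at every order.
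\end{abstract}
\maketitle

\section{Introduction}

Let $Z(t)=e^{i\vartheta(t)}\zeta(\frac12+it)$, where $\vartheta(t)=\Im\log\Gamma(\frac14+\frac{it}{2})-\frac t2\log\pi$. For $t\ge2\pi$, write
\[
a=\sqrt{\frac{t}{2\pi}},\qquad N=\lfloor a\rfloor,\qquad p=a-N,\qquad S(t)=2\sum_{n=1}^N\frac{\cos(\vartheta(t)-t\log n)}{\sqrt n}.
\]
The Riemann--Siegel formula asserts that
\begin{equation}\label{RS}
Z(t)-S(t)\sim\frac{(-1)^{N-1}}{\sqrt a}\sum_{r=0}^\infty\frac{C_r(p)}{a^r}
\end{equation}
as $t\to+\infty$. The coefficients are entire functions of $p$, beginning with
\[
C_0(p)=\frac{\cos2\pi\left(p^2-p-\frac1{16}\right)}{\cos2\pi p},\qquad C_1(p)=-\frac{C_0'''(p)}{96\pi^2}.
\]
Siegel \cite{Siegel} recovered the formula from Riemann's notes in 1932, and it has since been the basic tool for computing the zeta function on the critical line (see Edwards \cite[Chapter 7]{Edwards}).

Gabcke \cite{Gabcke} gave sharp explicit bounds for the first few remainders of \eqref{RS}. Arias de Reyna \cite{Arias} bounded the remainders of all orders in a closely related form of the expansion. Fokas and Lenells \cite{FL} and O'Sullivan \cite{OS} treated main sums of other lengths. These are results about truncations of the series. The closest earlier work on the series as a whole is that of Berry \cite{Berry}. By formal manipulations, supported by computations, he found that $C_r(p)$ behaves like $\Gamma(\frac r2)(\pi\sqrt2)^{-r}$ times an unusual, slowly oscillating multiplier, and that the accuracy of \eqref{RS} is limited to about $e^{-\pi t}$.

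For the gamma function, the corresponding limitation is well understood. Boyd \cite{Boyd}, using the method of Berry and Howls \cite{BH}, represented the remainder of Stirling's series exactly by Cauchy-type integrals. Nemes \cite{Nemes} combined this representation with a positivity property to obtain error bounds, and used it to prove exponentially improved expansions. The underlying fact is that Stirling's series is \emph{resurgent} in \'Ecalle's sense: its Borel transform can be continued analytically without end, avoiding only isolated singularities (see \cite{MS}). The function itself is then recovered from the divergent series by a Laplace integral.

In this paper we decide how much of this picture holds for \eqref{RS}. We show that $Z(t)$ can be recovered exactly by Borel summation, provided that one sums the expansion of Riemann's auxiliary function. We also show that the series \eqref{RS} itself is not resurgent. Exact formulas for $Z(t)$ of other kinds are of course available, for instance in terms of incomplete gamma functions (see \cite{Johansson}), but they are not built from the Riemann--Siegel coefficients.

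From now on, $p\in[0,1]$ is an independent parameter, except in formulas that involve $Z(t)$. The relation $t=2\pi a^2$ is always in force. By the \emph{Borel transform} of a series $\sum c_ra^{-r}$ we mean
\[
\sum_{r=0}^\infty c_r\frac{(\sqrt{2\pi}\,\xi)^r}{\Gamma\left(\frac r2+1\right)},\qquad\text{and we put }\ \sigma=\xi^2 .
\]
The variable $\sigma$ is dual to $t$, because applying $t\int_0^\infty e^{-t\sigma}(\cdot)\,d\sigma$ term by term restores the series. We keep $\xi$ in order to have a function that is single-valued near the origin. Powers and logarithms take their principal values.

Define the polynomials $P_r$ by
\begin{equation}\label{U}
U(a,v)=\left(1+\frac va\right)^{-\frac12-2\pi ia^2}e^{2\pi iav+\pi iv^2}=e^{2\pi iv^2}\sum_{r=0}^\infty\frac{P_r(v)}{a^r},
\end{equation}
where the series converges for $|a|>|v|$. For $a\ge1$, set
\begin{equation}\label{FD}
F(a,p)=\frac{e^{-\pi i/8}}{2i}\int\frac{U(a,v)}{\sin\pi(v+p)}\,dv,\qquad
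D_r(p)=\frac{e^{-\pi i/8}}{2i}\int\frac{P_r(v)e^{2\pi iv^2}}{\sin\pi(v+p)}\,dv .
\end{equation}
Both integrals are taken upwards along the line $\frac12-p+e^{\pi i/4}\mathbb R$. As we recall in Section \ref{section2}, Riemann's integral formula for the zeta function is equivalent to
\begin{equation}\label{exact}
Z(t)=S(t)+\frac{(-1)^{N-1}}{\sqrt a}\,2\Re\left(e^{i\Delta(t)}F(a,p)\right),
\end{equation}
where (see Brent \cite{Brent} for the expansion, in which the $B_{2j}$ are the Bernoulli numbers)
\begin{equation}\label{Delta}
\Delta(t)=\vartheta(t)-\frac t2\log\frac t{2\pi}+\frac t2+\frac\pi8\sim\sum_{j=1}^\infty\frac{(1-2^{1-2j})|B_{2j}|}{4j(2j-1)t^{2j-1}} .
\end{equation}
The series \eqref{RS} results from inserting \eqref{Delta} and $F(a,p)\sim\sum D_r(p)a^{-r}$ into \eqref{exact}. Up to notation, the last expansion is the one studied in \cite{Arias}. Its coefficients are elementary functions of $p$ (see Appendix \ref{appendix}).

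We denote the Borel transforms of $\sum C_r(p)a^{-r}$ and $\sum D_r(p)a^{-r}$ by $\cC(\xi)$ and $\cD(\xi)$. Our first theorem says that $F$ is exactly the Borel sum of its expansion, with no exponentially small correction.

\begin{theorem}\label{thm1}
Let $0\le p\le1$. The series $\cD(\xi)$ converges near the origin and extends holomorphically to all $\xi$ for which $\sigma=\xi^2$ lies in
\[
\Omega=\{\sigma:|\Re\sigma|<\pi\}\cup\{\sigma:\Im\sigma>0\}.
\]
If $t\ge2\pi$ and $0<\alpha<\frac\pi2$, then
\begin{equation}\label{laplace}
F(a,p)=t\int_0^{\infty e^{i\alpha}}e^{-t\sigma}\cD(\sqrt\sigma)\,d\sigma,
\end{equation}
and the integral converges absolutely.
\end{theorem}

The second theorem turns this into a convergent Riemann--Siegel formula. Let $\omega=1+i$, and define
\begin{equation}\label{dk}
d_k(p)=\sum_{0\le j\le k/2}(2\pi\omega)^{\frac k2-j}\,\frac{\Gamma\left(\frac k2+1\right)}{\Gamma\left(\frac k2-j+1\right)}\,\ell_j\!\left(\tfrac k2-j\right)D_{k-2j}(p),
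\end{equation}
where $\ell_j(\mu)$ is the coefficient of $y^j$ in $(-\log(1-y)/y)^\mu$.

\begin{theorem}\label{thm2}
For all $t\ge2\pi$ and all integers $K\ge1$,
\[
Z(t)=S(t)+\frac{(-1)^{N-1}}{\sqrt a}\left(2\Re\left(e^{i\Delta(t)}\sum_{k=0}^{K-1}d_k(p)\frac{\Gamma(\omega t+1)}{\Gamma\left(\omega t+1+\frac k2\right)}\right)+R_K(t)\right),
\]
where
\begin{equation}\label{bound}
|R_K(t)|\le13\,t\,\frac{\Gamma\left(\frac K2+1\right)\Gamma\left(t-\frac12\right)}{\Gamma\left(t+\frac{K+1}2\right)} .
\end{equation}
In particular, $R_K(t)\to0$ as $K\to\infty$ for every fixed $t\ge2\pi$.
\end{theorem}

For fixed $K$ and large $t$, the right-hand side of \eqref{bound} is asymptotic to $13\,\Gamma(\frac K2+1)t^{-K/2}$. Thus the new series has the same order of accuracy as \eqref{RS}. If $K=2\kappa t+\mathcal O(1)$ with $\kappa>0$ fixed, the bound is
\[
t^{\mathcal O(1)}\exp\big(-t\left((1+\kappa)\log(1+\kappa)-\kappa\log\kappa\right)\big).
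\]
This is eventually smaller than $e^{-\pi t}$ when $\kappa=9$, and any prescribed accuracy $e^{-ct}$ is reached with $\mathcal O_c(t)$ terms. For fixed $t$, the bound decays only algebraically, like $K^{\frac12-t}$. The conversion of a Borel sum into a factorial series goes back to Watson \cite{Watson}; for fractional powers, see Delabaere and Rasoamanana \cite{DR}.

The next theorem is our main result. It shows that the use of the complex coefficients $D_r$ in Theorem \ref{thm1} is essential.

\begin{theorem}\label{thm3}
Let $0\le p\le1$. The function $\cC(\xi)$ is holomorphic for $|\Re\,\xi^2|<\pi$, and it cannot be continued analytically from this domain across any point with $\Re\,\xi^2=\pi$. Moreover, if $u_0>0$ and $\sigma=\pi-i(u+\sinh u)$, then
\begin{equation}\label{theta}
\cC(\sqrt\sigma)=\frac{e^{\pi i/8}}{\pi\sqrt{1+e^u}}\sum_{n=1}^\infty\frac{(-1)^n}{n+p}\,e^{\pi i(n+p)^2(1-e^u)}+\mathcal O(1)
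\end{equation}
as $u\to u_0$ with $\Im u<0$.
\end{theorem}

The Borel transform of a resurgent series can be continued along all rays from the origin, with at most countably many exceptions. By Theorem \ref{thm3}, every ray with $|\arg\sigma|<\frac\pi2$ meets a singularity of $\cC$. Hence \emph{the Riemann--Siegel series is not resurgent in $t$, and it is not Borel summable in any direction along which $e^{-t\sigma}$ decays for $t>0$.} In particular, it has no lateral Borel sums on the critical line. The proof shows how this is compatible with Theorem \ref{thm1}. The function $\cD$ is singular on the lower half of the line $\Re\sigma=\pi$ only, and taking the real part in \eqref{exact} adds the upper half.

Our last theorem concerns the late coefficients. For the Stirling coefficients, the contributions of successive singularities are separated by exponential factors; see \cite[Section 4]{Nemes}. No such separation occurs here.

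\begin{theorem}\label{thm4}
Let $0\le p\le1$. Let $\sum c_ra^{-r}$ be any series whose Borel transform converges near the origin and can be continued along a dense set of rays, for example any resurgent series. Then
\[
\limsup_{r\to\infty}\left|\frac{C_r(p)-c_r}{\Gamma\left(\frac r2\right)}\right|^{1/r}\ge\frac1{\pi\sqrt2},
\]
with equality when all the $c_r$ are zero.
\end{theorem}

Thus no resurgent series reproduces the Riemann--Siegel coefficients with an exponentially small relative error.

Section \ref{section2} contains an exact integral representation of $F$ and the proofs of Theorems \ref{thm1} and \ref{thm2}. Theorem \ref{thm3} is proved in Section \ref{section3}, and Theorem \ref{thm4} in Section \ref{section4}.

\section{Proofs of the summation formulas}\label{section2}

We use the following form of the Riemann--Siegel integral formula (\cite{Siegel}, \cite[Section 7.9]{Edwards}). For real $t$,
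\[
Z(t)=2\Re\left(e^{i\vartheta(t)}\int\frac{x^{-\frac12-it}e^{\pi ix^2}}{2i\sin\pi x}\,dx\right),
\]
where the integral, which is Riemann's auxiliary function, is taken downwards along $\frac12+e^{\pi i/4}\mathbb R$. Move the line so that it passes through $N+\frac12$. The residues contribute $S(t)$. The substitution $x=a+v$, for which $\sin\pi x=(-1)^N\sin\pi(v+p)$, then gives \eqref{exact}.

As in \cite{Boyd,Nemes}, the argument rests on a Cauchy-type representation together with a sign property. Here we apply Cauchy's formula to the integrand $U$, regarded as a function of $a$.

\begin{lemma}\label{lemma1}
The function
\[
g(x)=1-2x+2x^2\log\frac x{1-x}
\]
is non-negative for $0<x<1$. If $\Im v^2\ge0$ and $a$ is not on the closed segment from $0$ to $-v$, then
\begin{equation}\label{cauchy}
U(a,v)=\frac1\pi\int_0^1\frac{e^{\pi ig(x)v^2}\cosh(2\pi^2x^2v^2)}{1+xv/a}\,\frac{dx}{\sqrt{x(1-x)}} .
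\end{equation}
\end{lemma}

\begin{proof}
With $w=(1-x)/x$, we have $g(x)=x^2(w^2-1-\log w^2)\ge0$. Formula \eqref{cauchy} is clear for $v=0$. For $v\ne0$, put
\[
f(z)=\frac{U(-vz,v)}{z}=\frac1z\left(1-\frac1z\right)^{-\frac12-2\pi iv^2z^2}e^{\pi iv^2(1-2z)} .
\]
This function is holomorphic outside $[0,1]$. It is $\mathcal O(|z|^{-1})$ at infinity and $\mathcal O(|z|^{-1/2})$ at $0$. Since $\Im v^2\ge0$, it is $\mathcal O(|z-1|^{-1/2})$ at $1$. At $z=x\pm i0$ we have $\log(1-\frac1z)=\log\frac{1-x}x\pm\pi i$, whence
\[
f(x\pm i0)=\mp i\,\frac{e^{\pi ig(x)v^2\pm2\pi^2x^2v^2}}{\sqrt{x(1-x)}} .
\]
Cauchy's formula gives
\[
f(z)=\frac1{2\pi i}\int_0^1\frac{f(x+i0)-f(x-i0)}{x-z}\,dx,
\]
and this is \eqref{cauchy} with $a=-vz$.
\end{proof}

For a function $f(b)$ that vanishes at $b=0$, write
\begin{equation}\label{L}
L_\pm[f]=\frac{e^{-\pi i/8}}{4\pi i}\int_0^1\int_{e^{i\varphi}\mathbb R}f(-xv)\frac{e^{\pi ig(x)v^2\mp2\pi^2x^2v^2}}{\sin\pi(v+p)}\,dv\,\frac{dx}{\sqrt{x(1-x)}} .
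\end{equation}
We call $\varphi$ \emph{admissible} if $0<\varphi\le\frac\pi4$ in the case of $L_+$, and if $\frac\pi4\le\varphi\le\frac\pi2$ in the case of $L_-$. On an admissible line,
\begin{equation}\label{basic}
|e^{\pi ig(x)v^2}|\le1,\qquad|e^{\mp2\pi^2x^2v^2}|=e^{-2\pi^2x^2|v|^2|\cos2\varphi|},\qquad|\sin\pi(v+p)|\ge\sinh(\pi|v|\sin\varphi).
\end{equation}

The functions $U(a,v)-e^{2\pi iv^2}$ and $P_r(v)$, $r\ge1$, vanish at $v=0$. In the integrals \eqref{FD} for $F-D_0$ and for $D_r$, $r\geq 1$, we may therefore translate the line to $e^{\pi i/4}\mathbb R$, even when $p$ is $0$ or $1$. Now insert \eqref{cauchy} and its expansion in powers of $1/a$. By \eqref{basic} and Fubini's theorem,
\begin{equation}\label{rep}
F(a,p)=D_0(p)+\sum_\pm L_\pm\!\left[\frac b{a-b}\right],\qquad D_r(p)=\sum_\pm L_\pm[b^r]\quad(r\ge1),
\end{equation}
with $\varphi=\frac\pi4$. Since $|a-b|\ge a/\sqrt2$ on this line, it follows that $F(a,p)\sim\sum D_r(p)a^{-r}$. By \eqref{basic} and Cauchy's theorem, any admissible $\varphi$ may be used in $L_\pm[b^r]$.

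The Borel transform of a geometric series is given by the Mittag-Leffler function
\[
E(z)=\sum_{r=0}^\infty\frac{z^r}{\Gamma\left(\frac r2+1\right)}=e^{z^2}(1+\erf z).
\]

\begin{lemma}\label{lemma2}
Let $c=\sqrt2+2/\sqrt\pi$. For all $z$, we have
\begin{equation}\label{E1}
|E(z)-1|\le c\,|z|\max(1,|e^{z^2}|),\qquad E(z)+E(-z)=2e^{z^2}.
\end{equation}
If $\Re z\ge0$, then $|E(-z)-1|\le2|z|/\sqrt\pi$.
\end{lemma}

\begin{proof}
Let $m=\max(1,|e^{z^2}|)$. Then $|e^{z^2}-1|\le m\min(|z|^2,2)\le\sqrt2\,m|z|$, and
\[
|e^{z^2}\erf z|=\left|\frac{2z}{\sqrt\pi}\int_0^1e^{z^2(1-x^2)}dx\right|\le\frac{2m|z|}{\sqrt\pi}.
\]
The identity in \eqref{E1} holds because $\erf$ is odd. The last assertion follows from $E(-z)=\frac2{\sqrt\pi}\int_0^\infty e^{-x^2-2xz}dx$ and $|e^{-2xz}-1|\le2x|z|$.
\end{proof}

We now prove Theorem \ref{thm1}. For admissible $\varphi$, consider
\begin{equation}\label{Dpm}
\cD_\pm(\xi)=L_\pm\big[E(\sqrt{2\pi}\,\xi b)-1\big]\quad\text{for }\ \sigma\in H_\pm(\varphi)=\{\sigma:\Re(e^{2i\varphi}(\sigma\mp\pi))<0\}.
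\end{equation}
In this half-plane, $|e^{2\pi(\sigma\mp\pi)x^2v^2}|\le1$ on the line of integration. By \eqref{basic} and \eqref{E1}, the inner integrand in \eqref{L} has modulus at most
\[
c\sqrt{2\pi}\,|\xi|\,\frac{x|v|}{\sinh(\pi|v|\sin\varphi)} .
\]
Hence $\cD_\pm$ is holomorphic in $\xi$. Using $\int_0^1x^{1/2}(1-x)^{-1/2}dx=\frac\pi2$ and $\int_0^\infty y\,dy/\sinh y=\frac{\pi^2}4$, we also obtain
\begin{equation}\label{Dbound}
|\cD_\pm(\xi)|\le\frac{c\sqrt{2\pi}}{16\sin^2\varphi}\,|\xi|\quad\text{for }\ \sigma\in H_\pm(\varphi).
\end{equation}

If $\sigma$ lies in $H_\pm(\varphi)$ for two admissible angles, then it does so for all the angles between them. Rotating the line shows that the two definitions agree. Taking the union of the half-planes, we find that
\begin{equation}\label{domains}
\begin{split}
&\cD_+\text{ is holomorphic where }\Re\sigma<\pi\text{ or }\Im\sigma>0,\\
&\cD_-\text{ is holomorphic where }\Re\sigma>-\pi\text{ or }\Im\sigma>0.
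\end{split}
\end{equation}
For $|\sigma|<\pi/\sqrt2$, take $\varphi=\frac\pi8$ in $\cD_+$ and $\varphi=\frac{3\pi}8$ in $\cD_-$. The Gaussian factor in \eqref{basic} then allows us to integrate the series for $E$ term by term. By \eqref{rep},
\[
\cD(\xi)=D_0(p)+\cD_+(\xi)+\cD_-(\xi).
\]
This proves the first assertion of the theorem.

For small $b$, termwise integration gives
\[
t\int_0^{\infty e^{i\alpha}}e^{-t\sigma}\big(E(\sqrt{2\pi\sigma}\,b)-1\big)\,d\sigma=\frac b{a-b}.
\]
By \eqref{E1}, both sides are holomorphic in the star-shaped domain $\Re(e^{i\alpha}(t-2\pi b^2))>0$, which contains the line $e^{\pi i/4}\mathbb R$. Apply $L_++L_-$ with $\varphi=\frac\pi4$. The estimate that led to \eqref{Dbound} justifies changing the order of integration, and \eqref{laplace} follows from \eqref{rep}. Theorem \ref{thm1} is proved.

To prove Theorem \ref{thm2}, let $\xi(z)=\sqrt\omega\,z+\cdots$ be the holomorphic function in $|z|<1$ that satisfies
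\[
\xi(z)^2=\omega\lambda,\qquad\lambda=-\log(1-z^2).
\]
We have $\Re\lambda>-\log2$ and $|\Im\lambda|<\frac\pi2$. Therefore $\sigma=\omega\lambda$ satisfies
\[
\Re\big(e^{\pi i/4}(\sigma-\pi)\big)=-\sqrt2\left(\Im\lambda+\frac\pi2\right)<0,\qquad
\Re\big(e^{3\pi i/4}(\sigma+\pi)\big)=-\sqrt2\left(\Re\lambda+\frac\pi2\right)<0 .
\]
That is, $\sigma\in H_+(\frac\pi8)\cap H_-(\frac{3\pi}8)$. Since $\csc^2\frac\pi8+\csc^2\frac{3\pi}8=8$, the bound \eqref{Dbound} gives
\[
|\cD(\xi(z))-D_0(p)|\le\tfrac12c\sqrt{2\pi}\,|\xi(z)|\le3.19\,|\xi(z)| .
\]
By \eqref{dk}, we have $\cD(\xi(z))=\sum\beta_kz^k$ with $\beta_k=d_k(p)/\Gamma(\frac k2+1)$. The mean value of $|\xi(z)|^2=\sqrt2\,|\lambda|$ on a circle $|z|=\rho<1$ is at most $\sqrt{2\zeta(2)}=\pi/\sqrt3$. Parseval's identity now yields
\[
\Big(\sum_{k\ge1}|\beta_k|^2\Big)^{1/2}\le3.19\,(\pi/\sqrt3)^{1/2}<4.3 .
\]

Take $\alpha=\frac\pi4$ in \eqref{laplace} and substitute $\sigma=-\omega\log(1-y)$. Then
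\[
F(a,p)=\omega t\int_0^1(1-y)^{\omega t-1}\sum_{k=0}^\infty\beta_ky^{k/2}\,dy .
\]
The $k$th term contributes $d_k(p)\Gamma(\omega t+1)/\Gamma(\omega t+1+\frac k2)$. By the Cauchy--Schwarz inequality, the sum over $k\ge K$ has modulus at most $4.3\,y^{K/2}(1-y)^{-1/2}$. In view of \eqref{exact},
\[
|R_K(t)|\le2\sqrt2\cdot4.3\;t\int_0^1y^{K/2}(1-y)^{t-3/2}\,dy,
\]
which implies \eqref{bound}.

\section{The natural boundary}\label{section3}

We first prove that $\cD$ is singular on the lower half of the line $\Re\sigma=\pi$. Throughout this section we write
\[
\sigma=\pi-iy,\qquad y=u+\sinh u,\qquad\xi=\sqrt\sigma .
\]
We fix $u_0>0$ and denote the corresponding values by $y_0$, $\sigma_0$ and $\xi_0$. Every $y_0>0$ arises in this way. Each of $u$, $y$, $\sigma$, $\xi$ and $1-e^u$ is a local coordinate at the chosen point. Near this point, the conditions $\Im u<0$, $\Im y<0$, $\Re\sigma<\pi$ and $\Im(1-e^u)>0$ are equivalent. For two functions defined on this side, $f_1\equiv f_2$ means that $f_1-f_2$ extends holomorphically to a full neighbourhood of the point.

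\subsection{Reduction to a Mordell integral}
We need a one-sided version of the integrals studied by Mordell \cite{Mordell}:
\[
M(\tau)=\int_0^{\infty e^{i\varphi}}\frac{e^{\pi i\tau v^2}-1}{\sin\pi(p-v)}\,dv,\qquad0<\varphi\le\frac\pi4,\quad\Im(\tau e^{2i\varphi})>0 .
\]
The value does not depend on the choice of $\varphi$, so $M$ is holomorphic for $-\frac\pi2<\arg\tau<\pi$. Taking $\varphi=\frac\pi4$ shows that $M(\tau)=\mathcal O(|\tau|)$ for $\Re\tau>0$.

\begin{lemma}\label{lemma3}
For $\Im\tau>0$, let $\Theta(\tau)=\sum_{n\ge1}(-1)^ne^{\pi i(n+p)^2\tau}$. Then $M-2i\Theta$ extends holomorphically from the quadrant $\frac\pi2<\arg\tau<\pi$ to the half-plane $\Re\tau<0$.
\end{lemma}

\begin{proof}
Replace the path by a fixed arc from $0$ to $p+\frac12$ in the upper half-plane, followed by the ray from $p+\frac12$ in the direction $\varphi$. The arc contributes an entire function of $\tau$. On the ray, the term $-1$ contributes a constant.

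In the remaining integral, turn the ray to the direction $-\frac\pi4$. For $\tau$ in the stated quadrant, $e^{\pi i\tau v^2}$ has Gaussian decay in the closed sector swept out. We cross the poles $v=n+p$, $n\ge1$, at which $1/\sin\pi(p-v)$ has residue $(-1)^{n+1}/\pi$. They are encircled clockwise and contribute $2i\Theta(\tau)$. The integral over the new ray is holomorphic for $\Re\tau<0$.
\end{proof}

By \eqref{domains}, we have $\cD\equiv\cD_+$. In the integral \eqref{Dpm} for $\cD_+$, replace $v$ by $-v$ on the lower half of the line. With $z=\sqrt{2\pi}\,\xi xv$, the inner integral becomes
\[
\int_0^{\infty e^{i\varphi}}\left(\frac{E(-z)-1}{\sin\pi(p+v)}+\frac{E(z)-1}{\sin\pi(p-v)}\right)e^{\pi ig(x)v^2-2\pi^2x^2v^2}\,dv .
\]
Substitute $E(z)-1=2(e^{z^2}-1)-(E(-z)-1)$. Since $|\arg\xi|<\frac\pi4$, we have $\Re z\ge0$ for every admissible $\varphi$. By the last part of Lemma \ref{lemma2}, we may rotate to $\varphi=\frac\pi4$ in the terms containing $E(-z)-1$. Their contribution to $\cD_+$ is then holomorphic in the whole sector $|\arg\xi|<\frac\pi4$. The rest of the inner integral is
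\[
2M\big(g(x)-2yx^2\big)-2M\big(g(x)+2\pi ix^2\big),
\]
and the second term does not depend on $\xi$. With the change of variable $x=x(\lambda)=1/(1+e^{-\lambda})$, we arrive at
\begin{equation}\label{DI}
\cD(\xi)\equiv\frac{e^{-\pi i/8}}{2\pi i}I(y),\qquad I(y)=\int_{-\infty}^{+\infty}\frac{M(T(\lambda,y))}{2\cosh(\lambda/2)}\,d\lambda,
\end{equation}
where
\[
T(\lambda,y)=1-2x+2x^2(\lambda-y).
\]

\subsection{The singular part}
From $x'=x(1-x)$ and $\frac1{1-x}-\frac1x=2\sinh\lambda$, we find that
\begin{equation}\label{Tder}
\frac{\partial T}{\partial\lambda}=4x^2(1-x)(\lambda+\sinh\lambda-y).
\end{equation}
Thus $\lambda=u$ is a critical point, and for $y=y_0$ it is the only real one. Direct substitution gives
\begin{equation}\label{Tcrit}
T(u,y)=1-e^u,\qquad\frac{\partial^2T}{\partial\lambda^2}(u,y)=2x(u).
\end{equation}
The critical value $1-e^{u_0}$ is negative. It therefore lies on the part of the real axis where Lemma \ref{lemma3} applies.

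\begin{lemma}\label{lemma4}
There are functions $A_n(u)$, holomorphic in a fixed disc centred at $u_0$, such that
\begin{equation}\label{local}
\cD(\xi)\equiv\sum_{n=1}^\infty(-1)^nA_n(u)\,e^{\pi i(n+p)^2(1-e^u)}
\end{equation}
and, uniformly in the disc,
\begin{equation}\label{An}
A_n(u)=\frac{e^{\pi i/8}}{\pi(n+p)\sqrt{1+e^u}}+\mathcal O(n^{-3}).
\end{equation}
\end{lemma}

\begin{proof}
We deform the path in \eqref{DI} for $y=y_0-i\varepsilon$, with $\varepsilon>0$ small. The resulting formula extends to all nearby $y$ with $\Im y<0$ by the identity theorem.

We have $T\to1$ as $\lambda\to-\infty$ and $T\sim2\lambda$ as $\lambda\to+\infty$. Choose $\Lambda>u_0$ such that $\Re T>\frac12$ for real $|\lambda|\ge\Lambda$ and all $y$ near $y_0$. Since $M(T)=\mathcal O(|\lambda|)$ there, these parts of the path contribute a function that is holomorphic at $y_0$.

Put $\psi(\lambda)=(\lambda-u_0)(\Lambda^2-\lambda^2)$ on $[-\Lambda,\Lambda]$. By \eqref{Tder}, there is a $c_1>0$ with $\psi(\lambda)\,\partial_\lambda T(\lambda,y_0)\ge c_1\psi(\lambda)^2$. As $T(\cdot,y_0)$ is real on the real axis,
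\[
\Im T(\lambda+i\eta\psi,y_0)=\eta\psi\,\partial_\lambda T(\lambda,y_0)+\mathcal O(\eta^3|\psi|^3)\ge\tfrac12c_1\eta\psi^2
\]
for $0\le\eta\le\eta_0$, if $\eta_0>0$ is small. We may also assume that $\Re\,x^2>0$ on all these paths. Because
\[
T(\lambda,y_0-i\varepsilon)=T(\lambda,y_0)+2i\varepsilon x^2,
\]
we then have $\Im T>0$ on all of them when $y=y_0-i\varepsilon$. Hence $[-\Lambda,\Lambda]$ may be replaced by the path $\lambda+i\eta_0\psi(\lambda)$.

Let $\gamma$ be a short arc of this path with $u_0$ in its interior. On the rest of the path, the values of $T(\cdot,y_0)$ lie in a compact subset of $\{\Im\tau>0\}\cup\{\Re\tau>0\}$. That part therefore also contributes a function that is holomorphic at $y_0$. It remains to consider $\gamma$.

By \eqref{Tcrit}, near $(u_0,y_0)$ we can write $T(\lambda,y)=1-e^u+(\lambda-u)^2q(\lambda,y)$, where $q$ is holomorphic and $q(u,y)=x(u)$. Introduce the coordinate
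\[
w=e^{-\pi i/4}(\lambda-u)\sqrt{q(\lambda,y)},\qquad\text{so that }\ T=1-e^u+iw^2 .
\]
Then $d\lambda/(2\cosh\frac\lambda2)=h(w,u)\,dw$, where $h$ is holomorphic and bounded for $|w|<2\rho$ and $u$ near $u_0$, with some $\rho>0$. Since $1/(2\cosh\frac\lambda2)=\sqrt{x(1-x)}$,
\begin{equation}\label{h0}
h(0,u)=e^{\pi i/4}\sqrt{1-x(u)}=\frac{e^{\pi i/4}}{\sqrt{1+e^u}} .
\end{equation}

Take $\gamma$ so short that its image lies in $|w|<\rho$. For $y=y_0$, we have $\Re\,w^2=\Im T>0$ on $\gamma\setminus\{u_0\}$. The direction of $\gamma$ at $u_0$ has argument in $(0,\frac\pi2)$. Consequently, for $y$ near $y_0$, the initial and final points $w_-(y)$ and $w_+(y)$ of the image satisfy $|\arg(\pm w_\pm)|<\frac\pi4$.

For $y=y_0-i\varepsilon$, the image of $\gamma$ lies in the set
\[
\{w:|w|<2\rho,\ \Im(1-e^u)+\Re\,w^2>0\}.
\]
This set is star-shaped about $0$, and the integrand is holomorphic in it. We may thus replace the image by the polygon with vertices $w_-$, $-\rho$, $\rho$, $w_+$. On the two outer segments, $\Re\,w^2$ has a positive lower bound for $y$ near $y_0$, so their contributions are holomorphic at $y_0$. On the middle segment we apply Lemma \ref{lemma3}. Together with \eqref{DI}, this gives
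\[
\cD(\xi)\equiv\frac{e^{-\pi i/8}}\pi\int_{-\rho}^\rho\Theta(1-e^u+iw^2)\,h(w,u)\,dw .
\]
Termwise integration yields \eqref{local} with
\[
A_n(u)=\frac{e^{-\pi i/8}}\pi\int_{-\rho}^\rho e^{-\pi(n+p)^2w^2}h(w,u)\,dw .
\]
Finally, \eqref{An} follows from \eqref{h0} and $h(w,u)+h(-w,u)=2h(0,u)+\mathcal O(w^2)$.
\end{proof}

The next lemma is a version of the classical gap theorem of Fabry, adapted to variable coefficients.

\begin{lemma}\label{lemma5}
Let $A_n(\tau)$ be holomorphic in a disc with real centre $\tau_0$. Suppose that $nA_n\to A$ uniformly in the disc and that $A(\tau_0)\ne0$. Then
\[
H(\tau)=\sum_{n=1}^\infty(-1)^nA_n(\tau)e^{\pi i(n+p)^2\tau},\qquad\Im\tau>0,
\]
has no holomorphic extension to a neighbourhood of $\tau_0$.
\end{lemma}

\begin{proof}
Suppose that it has one. Choose a smooth function $\chi$, supported in a sufficiently short real interval about $\tau_0$, with $\int A\chi\,d\tau\ne0$. Write $\nu_n=(n+p)^2$. For small $\varepsilon>0$,
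\[
\int H(\tau+i\varepsilon)\chi(\tau)e^{-\pi i\nu_n\tau}d\tau
=\sum_{m=1}^\infty(-1)^me^{-\pi\nu_m\varepsilon}\int A_m(\tau+i\varepsilon)\chi(\tau)e^{\pi i(\nu_m-\nu_n)\tau}d\tau .
\]
Two integrations by parts show that the left-hand side is $\mathcal O(n^{-4})$, uniformly in $\varepsilon$. By Cauchy's estimates, the $A_m$ and their first two derivatives are uniformly bounded near the support of $\chi$. Also, $|\nu_m-\nu_n|\ge n|m-n|$. Two integrations by parts therefore bound each term with $m\ne n$ by $\mathcal O(n^{-2}(m-n)^{-2})$, again uniformly in $\varepsilon$.

Letting $\varepsilon\to0$, we obtain $\int A_n\chi\,d\tau=\mathcal O(n^{-2})$. This contradicts $n\int A_n\chi\,d\tau\to\int A\chi\,d\tau\ne0$.
\end{proof}

Lemmas \ref{lemma4} and \ref{lemma5}, with $\tau=1-e^u$, show that \emph{$\cD$ cannot be continued across $\xi_0$.} Lemma \ref{lemma4} also shows that \eqref{theta} holds with $\cD$ in place of $\cC$. Since $\Im(1-e^u)$ is comparable to $\pi-\Re\sigma$, it follows that
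\begin{equation}\label{loggrowth}
\cD(\xi)=\mathcal O\left(\log\frac1{\pi-\Re\sigma}\right)\quad\text{as }\ \xi\to\xi_0,\ \ \Re\sigma<\pi .
\end{equation}

\subsection{Passage to the classical series}
It remains to account for the factor $e^{i\Delta(t)}$ and for the real part in \eqref{exact}. Replacing $t^{-n}$ by $\sigma^{n-1}/(n-1)!$ in the series \eqref{Delta} gives
\[
\widehat\Delta(\sigma)=\sum_{j=1}^\infty\frac{(1-2^{1-2j})|B_{2j}|}{2\,(2j)!}\sigma^{2j-2}=\frac1{2\sigma^2}\left(\frac{\sigma}{2\sin(\sigma/2)}-1\right).
\]
The only singularities of this function are poles at the non-zero multiples of $2\pi$. By the beta integral, multiplication by the series \eqref{Delta} acts on Borel transforms as the Volterra operator
\[
(Vf)(\xi)=\xi^2\int_0^1\widehat\Delta\big((1-x)\xi^2\big)f(\xi\sqrt x)\,dx .
\]
Suppose that $|\widehat\Delta(\xi^2)|\le c_2$ on a set that is star-shaped about $0$. By induction, on this set,
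\begin{equation}\label{volterra}
|(V^kf)(\xi)|\le\frac{(c_2|\xi|^2)^k}{k!}\sup|f| .
\end{equation}
Hence $e^{iV}$ and $e^{-iV}$ are mutually inverse operators on the holomorphic functions in any star-shaped domain that avoids the poles of $\widehat\Delta(\xi^2)$. In particular, $G=e^{iV}\cD$ is holomorphic for $\xi^2\in\Omega$.

Compare the expansions \eqref{RS} and \eqref{exact} along the sequence $a=N+p$, $N\to\infty$. The uniqueness of asymptotic expansions gives
\begin{equation}\label{CG}
\cC(\xi)=G(\xi)+\overline{G(\bar\xi)} .
\end{equation}
This holds for $0\le p<1$, and for $p=1$ by continuity of the coefficients. Thus $\cC$ is holomorphic for $|\Re\,\xi^2|<\pi$.

Since $\Im\sigma_0<0$, the second term in \eqref{CG} is holomorphic at $\xi_0$. Suppose that $\cC$ could be continued across $\xi_0$. Then $G$ would be holomorphic in a thin convex neighbourhood of the segment $[0,\xi_0]$. The same would be true of $\cD=e^{-iV}G$, which we have shown to be impossible.

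So $\cC$ is singular at every point with $\Re\,\xi^2=\pi$, $\Re\xi>0$ and $\Im\xi<0$. Its Taylor coefficients are real, so it is singular at the conjugate points too. The singular set is closed, so it also contains $\sqrt\pi$. To treat the points with $\Re\xi<0$, note that $U(-a,-v)=U(a,v)$. Replacing $v$ by $-v$ in \eqref{FD} gives $D_r(1-p)=(-1)^rD_r(p)$, and hence
\[
C_r(1-p)=(-1)^rC_r(p).
\]
The substitution $\xi\to-\xi$ thus amounts to $p\to1-p$, and these points are singular as well.

To prove \eqref{theta}, it suffices to show that $G-\cD$ stays bounded as $\xi\to\xi_0$ with $\Re\,\xi^2<\pi$. Consider the union of the segments joining $0$ to such points close to $\xi_0$. On this set, $\pi-\Re(x\xi^2)\ge\pi(1-x)$ for $0<x<1$. By \eqref{loggrowth},
\[
\cD(\xi\sqrt x)=\mathcal O\big(1+|\log(1-x)|\big)
\]
uniformly there, so $V\cD$ is bounded. By \eqref{volterra}, $G-\cD=\sum_{k\ge1}(iV)^k\cD/k!$ is bounded too. This completes the proof of Theorem \ref{thm3}.

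\subsection{Gauss sums on the boundary}
Formula \eqref{theta} shows that the behaviour of $\cC$ on the boundary is arithmetic. For example, let $p=0$. Let $h$ and $k$ be coprime positive integers with $k$ odd and $2h>k$, and put $e^u=2h/k-i\varepsilon$. The series in \eqref{theta} becomes $\sum n^{-1}e^{-2\pi ihn^2/k}e^{-\pi\varepsilon n^2}$. Separating the mean value of the periodic factor and summing by parts, we obtain
\[
\cC(\sqrt\sigma)=\frac{e^{\pi i/8}}{2\pi\sqrt{1+2h/k}}\left(\frac1k\sum_{n=1}^ke^{-2\pi ihn^2/k}\right)\log\frac1\varepsilon+\mathcal O(1)
\]
as $\varepsilon\to0+$. The normalised Gauss sum has modulus $k^{-1/2}$. Thus $\cC$ becomes logarithmically infinite at each of the points
\[
\sigma=\pi\pm i\left(\log\frac{2h}k+\frac hk-\frac k{4h}\right),
\]
and these points are dense on the line $\Re\sigma=\pi$.

\section{The growth of the late coefficients}\label{section4}

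We now deduce Theorem \ref{thm4}. Let $\rho$ be the radius of convergence of the Borel transform of $\sum(C_r(p)-c_r)a^{-r}$. By the Cauchy--Hadamard formula, the upper limit in the theorem equals $1/(\sqrt{2\pi}\,\rho)$. We must show that $\rho\le\sqrt\pi$.

Suppose that $\rho>\sqrt\pi$. Every ray sufficiently close to the positive $\xi$-axis then meets the hyperbola $\Re\,\xi^2=\pi$ inside the disc $|\xi|<\rho$. Choose such a ray along which the Borel transform of $\sum c_ra^{-r}$ can be continued. Adding the two transforms continues $\cC$ along this ray across the hyperbola. This contradicts Theorem \ref{thm3}.

When all the $c_r$ vanish, we also have $\rho\ge\sqrt\pi$, because the disc $|\xi|<\sqrt\pi$ lies in the domain $|\Re\,\xi^2|<\pi$. This gives the case of equality, and the constant $\pi\sqrt2$ agrees with the one found formally by Berry \cite{Berry}.

\appendix

\section{The computation of the coefficients}\label{appendix}

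For the use of Theorem \ref{thm2}, we record how its coefficients are generated. None of this is needed in the proofs. The leading coefficient is a classical Mordell integral (see \cite{Siegel,Arias}):
\[
D_0(p)=\frac{e^{2\pi i\left(p^2-p-\frac1{16}\right)}+i\sqrt2\,\sin\pi p}{2\cos2\pi p}.
\]
Logarithmic differentiation of \eqref{U} with respect to $v$ gives $P_0=1$ and
\[
P_{r+1}'(v)=-vP_r'(v)-\left(\tfrac12+2\pi iv^2\right)P_r(v),\qquad P_{r+1}(0)=0 .
\]
Let $m_j(p)$ be the second expression in \eqref{FD} with $v^j$ in place of $P_r(v)$. Taking $v+p$ as the variable of integration and differentiating with respect to $p$, we find that
\[
m_0=D_0,\qquad m_{j+1}=\frac i{4\pi}\left(m_j'+jm_{j-1}\right).
\]
The coefficient $D_r$ is obtained from $P_r(v)$ by replacing each $v^j$ by $m_j$. For instance, $P_1(v)=-\frac12v-\frac{2\pi i}3v^3$ gives $D_1=-D_0'''/(96\pi^2)$. An equivalent recursion appears in \cite{Arias}.

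The numbers $\ell_j(\mu)$ in \eqref{dk} satisfy the usual recurrence for the powers of a series:
\[
\ell_0(\mu)=1,\qquad\ell_j(\mu)=\frac1j\sum_{n=1}^j\frac{(\mu+1)n-j}{n+1}\,\ell_{j-n}(\mu).
\]
In particular,
\[
d_0=D_0,\quad d_1=(2\pi\omega)^{\frac12}D_1,\quad d_2=2\pi\omega D_2,\quad d_3=(2\pi\omega)^{\frac32}D_3+\tfrac38(2\pi\omega)^{\frac12}D_1 .
\]

\begin{thebibliography}{99}

\bibitem{Arias} J. Arias de Reyna, High precision computation of Riemann's zeta function by the Riemann--Siegel formula, I, \emph{Math. Comp.} \textbf{80} (2011), 995--1009.

\bibitem{Berry} M. V. Berry, The Riemann--Siegel expansion for the zeta function: high orders and remainders, \emph{Proc. R. Soc. Lond. A} \textbf{450} (1995), 439--462.

\bibitem{BH} M. V. Berry, C. J. Howls, Hyperasymptotics for integrals with saddles, \emph{Proc. R. Soc. Lond. A} \textbf{434} (1991), 657--675.

\bibitem{Boyd} W. G. C. Boyd, Gamma function asymptotics by an extension of the method of steepest descents, \emph{Proc. R. Soc. Lond. A} \textbf{447} (1994), 609--630.

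\bibitem{Brent} R. P. Brent, On the accuracy of asymptotic approximations to the log-Gamma and Riemann--Siegel theta functions, \emph{J. Aust. Math. Soc.} \textbf{107} (2019), 319--337.

\bibitem{DR} E. Delabaere, J.-M. Rasoamanana, Sommation effective d'une somme de Borel par s\'eries de factorielles, \emph{Ann. Inst. Fourier} \textbf{57} (2007), 421--456.

\bibitem{Edwards} H. M. Edwards, \emph{Riemann's Zeta Function}, Academic Press, New York, 1974.

\bibitem{FL} A. S. Fokas, J. Lenells, On the asymptotics to all orders of the Riemann zeta function and of a two-parameter generalization of the Riemann zeta function, arXiv:1201.2633.

\bibitem{Gabcke} W. Gabcke, \emph{Neue Herleitung und explizite Restabsch\"atzung der Riemann--Siegel-Formel}, Dissertation, Universit\"at G\"ottingen, 1979.

\bibitem{Johansson} F. Johansson, Rapid computation of special values of Dirichlet $L$-functions, arXiv:2110.10583.

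\bibitem{MS} C. Mitschi, D. Sauzin, \emph{Divergent Series, Summability and Resurgence I}, Lecture Notes in Math. \textbf{2153}, Springer, 2016.

\bibitem{Mordell} L. J. Mordell, The definite integral $\int_{-\infty}^{\infty}\frac{e^{ax^2+bx}}{e^{cx}+d}\,dx$ and the analytic theory of numbers, \emph{Acta Math.} \textbf{61} (1933), 323--360.

\bibitem{Nemes} G. Nemes, Error bounds and exponential improvements for the asymptotic expansions of the gamma function and its reciprocal, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{145} (2015), 571--596.

\bibitem{OS} C. O'Sullivan, A generalization of the Riemann--Siegel formula, arXiv:1811.01130.

\bibitem{Siegel} C. L. Siegel, \"Uber Riemanns Nachla\ss{} zur analytischen Zahlentheorie, \emph{Quellen Stud. Gesch. Math. Astron. Phys. B} \textbf{2} (1932), 45--80. English translation by E. Barkan and D. Sklar, arXiv:1810.05198.

\bibitem{Watson} G. N. Watson, The transformation of an asymptotic series into a convergent series of inverse factorials, \emph{Rend. Circ. Mat. Palermo} \textbf{34} (1912), 41--88.

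\end{thebibliography}

\end{document}
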